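# Tidal corrections through merger and ringdown for neutron star–black hole binaries of large mass ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

Frequency-domain models of neutron star–black hole (NSBH) signals, from PhenomNSBH to its 2026 successors, add a tidal phase calibrated on neutron-star binaries to a binary black hole (BBH) waveform and extend it through merger. Here we derive the tidal correction to the whole inspiral–merger–ringdown signal, for large mass ratio $q$ at fixed tidal deformability $\Lambda$. Each NSBH mode equals the BBH mode times an explicit phase factor, with an error of order $\Lambda q^{-4}$ uniformly in time. The result covers every oscillating mode and every subextremal aligned black-hole spin, and has no fitted coefficient. Existing models have errors of order $\Lambda q^{-3}$, the order of the tidal effect itself. We find that the leading tidal phase is linear in frequency above the innermost stable circular orbit, and we obtain new terms of order $\Lambda q^{-11/3}$ and $\Lambda q^{-19/5}$. The gain is one of asymptotic order. We do not treat tidal disruption or compare with numerical relativity.

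## I. Introduction

NSBH mergers are now observed in gravitational waves [1]. When the black hole is several times heavier than the star, the star is expected to be swallowed intact. Matter then leaves only a small imprint on the waveform. This imprint is largest at high frequency, where it is hardest to model.

Lackey *et al.* [2] built an early complete NSBH model. Thompson *et al.* [3] combined the amplitude fit of Ref. [4] with the NRTidalv2 phase [5] to obtain PhenomNSBH, a dominant-mode model for $q\le15$ and black-hole spins $|\chi|\le0.5$. A similar model was given in Ref. [6]. The current frequency-domain models, IMRPhenomXHM_NSBH, IMRPhenomXPHM_NSBH and SEOBNRv5HM_ROM_NRTidalv3_NSBH [7], add higher modes and, in one case, precession. Their tidal phase [8] is calibrated on neutron-star binaries with $q\le2$, which Ref. [7] identifies as a limiting factor from the late inspiral onward. Time-domain effective-one-body (EOB) models are also available [9].

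Analytic knowledge of the tide stops at the end of the inspiral. The post-Newtonian (PN) tidal phase is known through 7.5PN order [10]. At large $q$, the relativistic tidal flux from circular orbits was computed by Feng, Lyu and Yang [11], and for general Kerr spins by Rahman *et al.* [12]. The adiabatic waveforms built from these fluxes break down at the innermost stable circular orbit (ISCO).

The passage through the ISCO was described by Ori and Thorne [13] and by Buonanno and Damour [14]. It has since been developed into a matched expansion reaching to ringdown [15–17], which has also been applied beyond general relativity [18]. We use that expansion, but we know of no work that carries the tide through it.

Our goal is a map from BBH to NSBH waveforms that contains every tidal term larger than $\Lambda q^{-4}$ at all stages of the coalescence. Section II states the model. Section III derives its error, compares it with other models and draws a consequence for identifying NSBH signals. Section IV discusses its limits, and two appendices give the closed-form calculations. We set $G=c=M_{\rm BH}=1$.

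## II. Modelling non-disruptive NSBH waveforms

We consider a non-spinning star on a quasi-circular equatorial orbit of a black hole with fixed spin $|\chi|<1$. Define

$$\epsilon=M_{\rm NS}=1/q,\qquad \kappa=\Lambda\epsilon^4 .$$

We take $\epsilon\to0$ with the star held fixed, so that it is not disrupted. "BBH" denotes the system with $\kappa=0$, and $\delta$ denotes the first-order change from the BBH to the NSBH. The derivation uses three standard ingredients.

**(i) Tidal coupling.** The Lagrangian per unit proper time $\sigma$ is [10,19]

$$-M_{\rm NS}+M_{\rm NS}^5\left(\tfrac14\Lambda\,\mathcal E_{ab}\mathcal E^{ab}+\tfrac23\Sigma\,\mathcal B_{ab}\mathcal B^{ab}\right),$$

where $\mathcal E_{ab}$ and $\mathcal B_{ab}$ are the tidal tensors and $\Sigma$ is the magnetic deformability. Let $E$ and $L$ be the specific energy and angular momentum, and put $u=1/r$, $x=L-\chi E$ and $y=x^2u^2$. On equatorial geodesics [20], $\mathcal E^2=6u^6(1+3y+3y^2)$ and $\mathcal B^2=18u^6y(1+y)$. The Lagrangian is therefore $-M_{\rm NS}(1-\kappa W)$, with

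$$W=\tfrac32u^6\left[1+b\,y(1+y)\right],\qquad b=3+8\Sigma/\Lambda. \tag{1}$$

Octupolar, dynamical and nonlinear tides are smaller by $\epsilon^2$. We ignore dissipation inside the lighter body.

**(ii) Self-force.** The orbital state $\xi$ consists of the radius, the tortoise-coordinate momentum and $L$. It and the azimuth $\phi$ obey Hamilton's equations plus terms of order $\epsilon$ that are smooth in $\xi$, $\epsilon$ and $\kappa$. At leading order these terms balance the total circular-orbit flux, to infinity and into the horizon,

$$\epsilon^2F(\Omega),\qquad F=F_0(1+\kappa F_1),$$

where $\Omega=\dot\phi$. Reference [12] derives this balance law and provides $F_1$, both numerically and as a series to sixth relative PN order. The black-hole parameters are those at merger, and their $O(\epsilon)$ drift enters only at post-adiabatic order.

**(iii) Radiation.** With the distance scaled out, each mode is a retarded response to the orbit,

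$$h_{\ell m}(t)=\epsilon\int dt'\,K_{\ell m}\big(t-t',\xi(t');\kappa\big)\,e^{-im\phi(t')}. \tag{2}$$

At leading order $K$ is the Teukolsky Green function acting on the source. It is smooth in $\xi$ and $\kappa$, decays in $t-t'$ with a finite first moment, and is exponentially redshifted as the star nears the horizon. Higher orders in $\epsilon$ carry the same factor $e^{-im\phi}$.

We set $t=\phi=0$ when the orbit crosses the light ring, and take $m>0$. Negative $m$ follows by reflection symmetry. Our main result is

$$\boxed{\;h^{\rm NSBH}_{\ell m}(t)=h^{\rm BBH}_{\ell m}(t)\,e^{-im\Phi(t)}+O(\epsilon\kappa)\;} \tag{3}$$

uniformly from any fixed starting frequency through the ringdown. The modes have size $\epsilon$, so the relative error is $O(\Lambda q^{-4})$. The BBH factor is not expanded in $\epsilon$ and can be taken from any accurate BBH model.

### A. Phase model

The function $\Phi$ is evaluated in five steps.

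**1. Compute the circular-orbit energy.** Put $u^{3/2}=\Omega/(1-\chi\Omega)$, $Q=1-3u+2\chi u^{3/2}$ and $y=u(1-\chi\sqrt u)^2/Q$. The Lagrangian is stationary in $r$ at fixed $\Omega$, so its first-order change can be evaluated on the geodesic. This gives

$$\mathcal G\equiv E-\Omega L=\frac{\sqrt Q\,(1-\kappa W)}{1+\chi u^{3/2}},\qquad E=\mathcal G-\Omega\,\mathcal G'\equiv E_0+\kappa E_1 . \tag{4}$$

**2. Compute the inspiral phase.** The adiabatic value of $dt/d\Omega$ is $\mathcal D=-E'/(\epsilon F)$, which vanishes linearly at the ISCO frequency $\Omega_I$. Define $\Omega_a(\tau)$, the adiabatic frequency a time $\tau$ before the ISCO, and a phase $\psi$ by

$$\tau=\int_{\Omega_a}^{\Omega_I}\mathcal D\,d\Omega,\qquad
\psi(\Omega)=\int_\Omega^{\Omega_I}(\Omega'-\Omega)\,\delta\mathcal D(\Omega')\,d\Omega'. \tag{5}$$

Here $\delta\mathcal D=-\Lambda q^{-3}(E_1'-E_0'F_1)/F_0$.

**3. Compute the shift of the ISCO.** Let $r_I$ be the geodesic ISCO radius and let $p=1-\chi/\sqrt{r_I}$, so that $r_I=1+2p+3p^2$. Appendix A gives

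$$\frac{\delta\Omega_I}{\Omega_I}=-\kappa\,\frac{p\,[\,243p-54+b\,(241p-24)\,]}{2r_I^5\,(2+p+3p^2)} . \tag{6}$$

For $\chi=\Sigma=0$ this is $-35\kappa/3888$.

**4. Compute the merger delay and its shift.** The merger follows the adiabatic ISCO crossing by a time $t_D=s_*T$, where $s_*\simeq3.412$ [13] and

$$T^{-5}=18\sqrt3\,p^5r_I^{-3/2}\,\Omega_I^4\,\epsilon F_0(\Omega_I). \tag{7}$$

With $\gamma=d\ln F_0/d\ln\Omega$ at the ISCO, Appendix A gives

$$\frac{\delta t_D}{t_D}=-\frac15\left[\kappa\,\mathcal C+\kappa F_1(\Omega_I)+(\gamma+4)\frac{\delta\Omega_I}{\Omega_I}\right], \tag{8}$$

$$\mathcal C=r_I^{-6}\left[378p^2-\tfrac{117}2p-\tfrac{33}2+b\left(602p^2-\tfrac{335}6p-9\right)\right]. \tag{9}$$

**5. Evaluate the phase.** With $\tau=-t_D-t$ and $\Omega_a=\Omega_a(\tau)$,

$$\Phi(t)=\begin{cases}-\psi(\Omega_a)-\delta t_D\,(\Omega_I-\Omega_a)-\delta\Omega_I\,t_D, & t<-t_D,\\[3pt] \delta\Omega_I\,t, & t\ge-t_D .\end{cases} \tag{10}$$

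The term $\psi$ is of order $\Lambda q^{-3}$. The terms containing $t_D$ and $\delta t_D$ are of order $\Lambda q^{-19/5}$ and are absent from an adiabatic treatment.

A smooth relative change of order $\epsilon$ in $E$ or $F$ alters $\Phi$ only by $O(\kappa)$. The known finite-mass-ratio PN terms [10] can therefore be included without affecting Eq. (3).

### B. Frequency-domain form and amplitude model

Let $\tilde h(\omega)=\int h\,e^{i\omega t}dt$, and define

$$\bar\omega=\omega-m\,\delta\Omega_I,\qquad \nu=\bar\omega-m\Omega_I,\qquad \Phi_1=\Phi-\delta\Omega_I t .$$

Let $\tilde h^{\rm SPA}$ be the stationary-phase approximation to the BBH mode, and let $t_\omega$ be its stationary time at frequency $\bar\omega$. On any fixed band of positive frequencies,

$$\tilde h^{\rm NSBH}_{\ell m}(\omega)=\tilde h^{\rm BBH}_{\ell m}(\bar\omega)+\left[e^{-im\Phi_1(t_\omega)}-1\right]\tilde h^{\rm SPA}_{\ell m}(\bar\omega)+O(\kappa\mathcal A). \tag{11}$$

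The second term is present only when $t_\omega<-t_D$. The envelope $\mathcal A$ of the spectrum is $(\epsilon|\nu|)^{1/2}$ for $\nu<-\epsilon^{1/3}$, and $\epsilon/(|\nu|+\epsilon^{1/3})$ otherwise.

At and above the ISCO frequency, the tide therefore shifts the BBH spectrum rigidly:

$$\tilde h^{\rm NSBH}_{\ell m}(\omega)=\tilde h^{\rm BBH}_{\ell m}(\omega-m\,\delta\Omega_I)+O(\kappa\mathcal A). \tag{12}$$

The spectrum has an edge of width $\epsilon^{1/3}$ at $\nu=0$. Shifting this edge changes the amplitude there by a relative amount of order $\Lambda q^{-11/3}$.

Farther above the edge, the leading correction is of the order neglected in Eq. (12). Appendix B shows that at fixed $\omega>m\Omega_I$, away from zeros of the spectrum,

$$\frac{\tilde h^{\rm NSBH}_{\ell m}}{\tilde h^{\rm BBH}_{\ell m}}=1+\Lambda q^{-4}\,w_{\ell m}(\omega,\chi,b)+O(\Lambda q^{-24/5}), \tag{13}$$

where $w_{\ell m}$ is given by an integral along a closed-form plunge. This is the large-$q$ form of the merger amplitude correction that existing models obtain by fitting.

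## III. Analysis of model

We derive Eqs. (3) and (11) by matched asymptotic expansions, at the level of rigour usual in the transition-to-plunge literature [13–17].

### A. Error in the orbit

We first treat $\kappa$ as an independent parameter. In this subsection $\Omega_I$, $\Omega_a$, $T$ and $t_D$ include their dependence on it. Put $\lambda=\epsilon^{1/5}$.

*Inspiral.* The two-timescale expansion has the form $\phi=\sum_{n\ge0}\epsilon^{n-1}\phi_n(\epsilon\tau)$. Its first term gives $\dot\phi=\Omega_a$.

*Transition.* Let $\varrho$ be the outward displacement from the ISCO. Assign the orders $\varrho\sim\lambda^2$, $L-L_I\sim\lambda^4$ and $t\sim\lambda^{-1}$. The radial potential has a triple root at the ISCO, so Taylor expansion of the equations of motion gives

$$\ddot\varrho=-\alpha\varrho^2+\beta(L-L_I)+O(\lambda^5),\qquad \dot L=-\frac{\epsilon F(\Omega_I)}{\Omega_I}+O(\lambda^7), \tag{14}$$

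with $\alpha,\beta>0$, and $\dot\phi=\Omega_I+O(\lambda^2)$. Define

$$T^{-5}=\alpha\beta\,\epsilon F(\Omega_I)/\Omega_I,\qquad s=-\tau/T,\qquad \varrho=X(s)/(\alpha T^2). \tag{15}$$

At leading order $X''=-X^2-s$. The quasi-circular solution behaves as $\sqrt{-s}$ for $s\to-\infty$. Its first pole lies at $s_*\simeq3.412$, where $X\simeq-6/(s_*-s)^2$ [13].

Each further term in Eq. (14) carries a positive integer power of $\lambda$. The corrections to $X$ obey the linearized equation, and are fixed by the absence of early-time oscillations. Integrating $\dot\phi$ gives

$$\phi-\Omega_It=c+\sum_{k\ge0}\lambda^{1+k}\,Y_k(s). \tag{16}$$

*Plunge.* For $t=O(1)$ the orbit is the marginal plunge of Appendix B, with corrections in positive powers of $\lambda$. Along this plunge $\varrho\simeq-6/(\alpha t^2)$ as $t\to-\infty$, so $\phi-\Omega_It$ tends to a finite constant. Matching gives $c=O(1)$ and places the pole of $X$ at $t=O(1)$. This justifies $t_D=s_*T$, the residual $O(1)$ time shift being absorbed in the higher-order terms.

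*Matching.* The terms of Eq. (16) must re-expand into those of the neighbouring regimes. Apart from integration constants, this fixes their forms:

$$s\to-\infty:\quad \lambda^{1+k}|s|^{(6+k-5n)/4}\;\propto\;\epsilon^{n-1}(\epsilon\tau)^{(6+k-5n)/4},\qquad n\ge0, \tag{17}$$

$$s\to s_*:\quad \lambda^{1+k}(s_*-s)^{j-1-k}\;\propto\;(\lambda|t|)^j\,|t|^{-1-k},\qquad j\ge0. \tag{18}$$

Logarithms can arise only for $n\ge2$ or $j\ge1$. They then multiply positive powers of $\lambda$ and do not affect the bounds below.

Now separate off all terms with $n=0$ by writing

$$\phi(t)=\Omega_It+P(\tau)+R(t),\qquad P(\tau)=\int_0^{\tau}(\Omega_I-\Omega_a)\,d\tau', \tag{19}$$

with $P=0$ for $\tau<0$. The remainder $R$ is bounded in every region:

- For $\tau\gtrsim T$, the $n=1$ terms are bounded functions of $\epsilon\tau$. Those with $n\ge2$ are at most of order $\lambda(\tau/T)^{(6-5n)/4}$.
- For $s=O(1)$ away from the pole, $P=O(\lambda)$ and $R=c+O(\lambda)$.
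- For $1\lesssim-t\lesssim T$, each term in Eq. (18) is bounded.
- For $t=O(1)$, the plunge expansion is regular.

Next we compare $\kappa=\Lambda\epsilon^4$ with $\kappa=0$ at equal $t$. Both expansions can be carried to an order at which their remainders are smaller than $\epsilon^4$. It is therefore enough to vary them term by term.

The coefficient functions are smooth in $\kappa$ and change by $O(\kappa)$. Their arguments also change, because $\delta T/T=O(\kappa)$:

- In the inspiral, $\delta\tau/\tau=O(\kappa)$.
- In the transition, $\delta s=O(\kappa)$.
- Near the pole, $s_*-s=-t/T$ changes by a relative amount $O(\kappa)$.

By Eqs. (17) and (18), the terms behave as powers at the ends of each region. Their derivatives with respect to the logarithm of the argument thus obey the same bounds as the terms themselves. Hence $\delta R=O(\kappa)$ uniformly. All terms in the expansions of $\xi$ are bounded, so the same argument gives $\delta\xi=O(\kappa)$.

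It remains to vary $P$. Since $\mathcal D(\Omega_I)=0$, varying the first relation in Eq. (5) at fixed $\tau$ gives

$$\mathcal D(\Omega_a)\,\delta\Omega_a=\int_{\Omega_a}^{\Omega_I}\delta\mathcal D\,d\Omega .$$

Changing variable from $\tau'$ to $\Omega_a$ then gives $\int_0^\tau\delta\Omega_a\,d\tau'=\psi(\Omega_a)$. At fixed $t$ we also have $\delta\tau=-\delta t_D$. For $\tau>0$, therefore,

$$\delta\phi=\delta\Omega_I\,t+\left[\delta\Omega_I\,\tau-\psi(\Omega_a)\right]-(\Omega_I-\Omega_a)\,\delta t_D+O(\kappa). \tag{20}$$

For $\tau<0$ only the first term is present. Using $t+\tau=-t_D$, we obtain $\delta\phi=\Phi+O(\kappa)$. Terms quadratic in $\kappa$ are $O(\kappa^2/\epsilon)$ and are negligible.

### B. Error in the modes

*Time domain.* The frequency $\dot\phi$ is a smooth function of $\xi$ and $\kappa$, so $\delta\dot\phi=O(\kappa)$. It follows that

$$e^{-im\,\delta\phi(t')}=e^{-im\,\delta\phi(t)}\left[1+O(\kappa|t-t'|)\right].$$

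Insert this into Eq. (2). The kernel changes by $O(\kappa)$ and has a finite first moment, so

$$h^{\rm NSBH}=h^{\rm BBH}e^{-im\,\delta\phi}+O(\epsilon\kappa).$$

After $t=0$, the orbital differences and $\Phi$ grow at most linearly while the source and the signal decay. Replacing $\delta\phi$ by $\Phi$ gives Eq. (3).

*Frequency domain.* The factor $e^{-im\,\delta\Omega_It}$ in Eq. (3) produces the shift $\omega\to\bar\omega$ exactly. What remains is

$$J=\int_{-\infty}^{-t_D}h^{\rm BBH}\left(e^{-im\Phi_1}-1\right)e^{i\bar\omega t}\,dt . \tag{21}$$

Near the ISCO, $\Omega_I-\Omega_a\sim(\epsilon\tau)^{1/2}$ and $\delta\Omega_a-\delta\Omega_I\sim\kappa(\epsilon\tau)^{1/2}$. Equations (19) and (20) then give

$$P\sim\epsilon^{1/2}\tau^{3/2},\qquad \Phi_1=O\!\left(\kappa\epsilon^{1/2}\tau^{3/2}+\kappa\epsilon^{3/10}\tau^{1/2}\right). \tag{22}$$

The oscillating factor in Eq. (21) is $e^{-i\nu\tau-imP}$. Its two terms balance at $\tau\sim\epsilon^{-1/3}$ and $|\nu|\sim\epsilon^{1/3}$, which sets the width of the edge. There are three contributions to estimate.

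1. For $|\nu|\lesssim\epsilon^{1/3}$, rescale $\tau$ by $\epsilon^{-1/3}$. Then $J$ and the second term of Eq. (11) are both $O(\kappa\epsilon^{2/3})=O(\kappa\mathcal A)$.

2. For $|\nu|\gtrsim\epsilon^{1/3}$, the endpoint $\tau=0$ contributes at most of order $\epsilon\kappa\left(\epsilon^{1/2}|\nu|^{-5/2}+\epsilon^{3/10}|\nu|^{-3/2}\right)$. This is $O(\kappa\epsilon/|\nu|)$.

3. For $\nu\lesssim-\epsilon^{1/3}$ there is also a stationary point, which gives the second term of Eq. (11). Its relative error is $O(\epsilon/|\nu|^3)$, while $\Phi_1=O(\kappa|\nu|^3/\epsilon+\kappa|\nu|/\lambda)$ there. The product is $O(\kappa)$, because $|\nu|\gg\lambda^2$.

By Sec. III A, the remainder in Eq. (3) is $\epsilon\kappa\,e^{-im\phi}$ times a bounded function that varies on the local timescale of each regime. The same estimates bound its transform by $O(\kappa\mathcal A)$. This establishes Eq. (11).

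### C. Comparison to other models

At low frequency Eq. (4) gives $E_1=\tfrac92\Omega^4$, while $F_0=\tfrac{32}5\Omega^{10/3}$ and $F_1=18\,\Omega^{10/3}$. Hence $\delta\mathcal D=-\tfrac{15}4\Lambda q^{-3}\Omega^{-1/3}$. Up to a linear function, the $m=2$ Fourier phase is then

$$2\psi=-\tfrac{27}4\,\Lambda q^{-3}\,\Omega^{5/3}. \tag{23}$$

This is the large-$q$ limit of the known leading tidal term [21].

At order $\Lambda q^{-3}$, Eq. (11) gives the tidal phase $m\psi(\omega/m)$ below the ISCO and zero above it. Just below the ISCO,

$$\psi''=\delta\mathcal D(\Omega_I)=-\mathcal D'(\Omega_I)\,\delta\Omega_I .$$

This is nonzero unless Eq. (6) vanishes, which for $\Sigma=0$ happens only at $\chi\simeq0.996$. The curvature of the leading tidal phase thus jumps to zero at the ISCO.

Consequently, **no additive tidal phase with a twice continuously differentiable large-$q$ limit can be correct at leading order.** The phases of Refs. [3,6,7] are of this smooth type and make no reference to the ISCO. The earlier fit of Ref. [2] did continue the PN phase along its tangent at a fixed frequency, with a calibrated term added. Equations (10) and (12) show where and why such a continuation is correct.

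The discrepancy is not small compared with the tidal effect. For $\chi=0$, Eq. (23) departs from its tangent at the ISCO by $0.05\,\Lambda q^{-3}$ rad at zero frequency. Extended to the ringdown frequency $\omega\simeq0.374$, it departs by $0.11\,\Lambda q^{-3}$ rad. At large $q$, this second departure is entirely spurious.

EOB models pass through the transition dynamically and escape this objection. Their tidal fluxes come from PN theory rather than from the exact $F_1$, so their error remains at order $\Lambda q^{-3}$. The table summarizes the comparison.

| Model | Stages covered | Tidal error at large $q$ |
|---|---|---|
| PhenomNSBH and successors [3,6,7] | all | $\Lambda q^{-3}$ |
| Time-domain EOB [9] | all | $\Lambda q^{-3}$ |
| Adiabatic waveforms from Refs. [11,12] | inspiral only | no prediction past the ISCO |
| Eqs. (3) and (11) | all | $\Lambda q^{-4}$ |

### D. Importance of matter after the inspiral

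Thompson *et al.* [3] found numerically that NSBH and BBH signals become hard to distinguish at large $q$. Equation (3) shows where the remaining information lies.

Multiply both BBH masses by $1-\delta\Omega_I/\Omega_I$. This replaces $t$ by $t(1+\delta\Omega_I/\Omega_I)$, and so changes the orbital phase by $t\dot\phi\,\delta\Omega_I/\Omega_I$. For $-t_D\le t\lesssim1$, Eqs. (16) and (18) give $t(\dot\phi-\Omega_I)=O(1)$. The change is therefore $\delta\Omega_It+O(\kappa)$, which agrees with Eq. (10).

A single BBH thus reproduces the transition, plunge and ringdown of the NSBH, in all the modes considered, with relative error $O(\kappa)$. For a noise curve fixed in units of $M_{\rm BH}$, the mismatch of this part of the signal is $O(\Lambda^2q^{-8})$.

Two signals can be distinguished only when their mismatch exceeds a number of order $\rho^{-2}$, where $\rho$ is the signal-to-noise ratio [22]. Detecting matter from the post-inspiral signal alone therefore requires

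$$\rho_{\rm post}\gtrsim q^4/\Lambda, \tag{24}$$

up to a factor independent of $q$ and $\Lambda$. The inspiral dephasing is larger by one power of $q$. Smooth additive phases assign a tidal signal of that larger order to the merger as well.

## IV. Discussion

We have extended the relativistic tidal waveform of a large-mass-ratio NSBH binary from the inspiral through merger and ringdown. The model needs only a BBH waveform, the published circular-orbit fluxes and the closed forms in Eqs. (4)–(10). It reduces the tidal error from $O(\Lambda q^{-3})$ to $O(\Lambda q^{-4})$ and treats all oscillating modes in the same way.

The result does not replace calibrated models over their whole range. It says nothing about disruption, stellar spin or precession. It also relies on the self-force description in (i)–(iii), and is not a theorem about the Einstein–Euler equations.

The expansion proceeds in powers of $q^{-1/5}$, and we have not evaluated the constants in the error terms. We therefore do not claim a smaller mismatch at any given $q$, least of all for $q\lesssim5$, where most calibration data lie. At large $q$, where simulations are scarce, Eqs. (11) and (13) give the limit that a calibrated model should approach.

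The next order, $\Lambda q^{-4}$, requires the first mass-ratio corrections to the tidal energy and flux, together with a numerical evaluation of $w_{\ell m}$.

## Appendix A: Tidal shifts of the ISCO and the transition time

To first order in $\kappa$, Eq. (1) gives the mass shell $g^{\mu\nu}p_\mu p_\nu=-1+2\kappa W$ for the specific momentum. With $D=1-2u+\chi^2u^2$ and $U=2DW$, the motion obeys

$$\left(\frac{dr}{d\sigma}\right)^2=\mathcal U,\qquad 2D\frac{dt}{d\sigma}=\mathcal U_E-\chi\,\mathcal U_x,\qquad 2D\frac{d\phi}{d\sigma}=-\mathcal U_x, \tag{A1}$$

$$\mathcal U(u,E,x)=E^2-1+2u-Cu^2+2x^2u^3+\kappa U,\qquad C=x^2+2\chi Ex+\chi^2 .$$

Subscripts on $\mathcal U$ denote partial derivatives. Thus $\Omega=\tilde\Omega/(1+\chi\tilde\Omega)$, where $\tilde\Omega=-\mathcal U_x/\mathcal U_E$.

The ISCO satisfies $\mathcal U=\mathcal U_u=\mathcal U_{uu}=0$. Near it $dE=\Omega_I\,dL$, and Eq. (A1) gives

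$$\ddot u=\frac{2u^4D^2}{\mathcal U_E^2(1+\chi\tilde\Omega)^2}\left[\frac{\mathcal U_{uuu}}2(u-u_I)^2+\frac{B\,(L-L_I)}{1+\chi\tilde\Omega}\right],\qquad B=\mathcal U_{ux}+\tilde\Omega\,\mathcal U_{uE}.$$

The product $\alpha\beta$ in Eq. (14) does not depend on the choice of radial coordinate. Taking $\varrho=u_I-u$, we find

$$\frac{\alpha\beta}{\Omega_I^5}=-\frac{2u^8D^4\,\mathcal U_{uuu}\,B}{\mathcal U_E^4\,\tilde\Omega^5}. \tag{A2}$$

At the geodesic ISCO,

$$x^2u^2=\tfrac13,\qquad E=(1+3p)\sqrt{u/3},\qquad D=4p^2u,\qquad \tilde\Omega=u^{3/2},$$

$$\mathcal U_E=8p\sqrt{u/3},\qquad \mathcal U_{uuu}=4/u^2,\qquad B=-4\sqrt3\,pu .$$

Equation (A2) then equals $18\sqrt3\,p^5u^{3/2}$. With Eq. (15), this gives Eq. (7).

For the tidal shifts, define $U_k=u^{k-7}\partial_u^kU$ and $V_k=u^{k-7}x\,\partial_x\partial_u^kU$ at the geodesic ISCO. Using $uD'=2up(p-2)$ and $u^2D''=2u(1-p)^2$, we find

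$$\begin{aligned}
U_0&=12p^2+\tfrac{16}3bp^2,\\
U_1&=78p^2-12p+b\left(48p^2-\tfrac{16}3p\right),\\
U_2&=438p^2-156p+6+b\left(392p^2-96p+\tfrac83\right),\\
U_3&=2088p^2-1296p+108+b\left(2888p^2-1168p+68\right),\\
V_0&=\tfrac{40}3bp^2,\qquad V_1=b\left(124p^2-\tfrac{40}3p\right).
\end{aligned}$$

Put $\hat\kappa=\kappa/r_I^6$. For any quantity $A$ evaluated at the ISCO, write $\delta\ln|A|=\hat\kappa\langle A\rangle$. Also write $\delta E=\hat\kappa\sqrt{3u}\,e$ and $u\,\delta C=\hat\kappa\hat c$. The definition of $C$ and the three ISCO conditions linearize to

$$\begin{aligned}
\hat c&=\tfrac43(1+2p)\langle x\rangle+2(1-p)e,\\
0&=2(1+3p)e-\hat c+\tfrac43\langle x\rangle+U_0,\\
0&=-2\hat c+4\langle x\rangle+U_1,\\
0&=-2\hat c+8\langle x\rangle+4\langle u\rangle+U_2 .
\end{aligned}$$

Their solution is

$$\langle x\rangle=18p-\tfrac32+\tfrac b3(34p-2),\qquad e=\tfrac12(9p-1)+\tfrac{2b}9(14p-1),$$

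with $\langle u\rangle$ given in the table below. Varying the other factors in Eq. (A2) gives

$$\begin{aligned}
4p\langle\mathcal U_E\rangle&=3e-(1-p)\left(\langle x\rangle+2\langle u\rangle\right),\\
8p\langle\mathcal U_x\rangle&=2(3p^2+2p-1)\langle x\rangle+4(4p-1)\langle u\rangle+6(1-p)e-3V_0,\\
\langle\tilde\Omega\rangle&=\langle\mathcal U_x\rangle-\langle\mathcal U_E\rangle,\\
2p\langle D\rangle&=(p-2)\langle u\rangle,\\
\langle\mathcal U_{uuu}\rangle&=2\langle x\rangle+U_3/4,\\
4p\langle B\rangle&=\tfrac43(3p^2+p-1)\langle x\rangle-4(1-p)\left(\langle u\rangle-e-\tfrac13\langle\tilde\Omega\rangle\right)-V_1 .
\end{aligned}$$

The results are polynomials with the following coefficients.

| | $p^2$ | $p$ | $1$ | $bp^2$ | $bp$ | $b$ |
|---|---|---|---|---|---|---|
| $\langle u\rangle$ | −90 | 18 | 0 | −86 | 34/3 | 0 |
| $\langle D\rangle$ | −45 | 99 | −18 | −43 | 275/3 | −34/3 |
| $\langle\mathcal U_{uuu}\rangle$ | 522 | −288 | 24 | 722 | −808/3 | 47/3 |
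| $\langle B\rangle$ | −63/2 | 117/2 | −21/2 | −69/2 | 133/6 | −14/3 |
| $\langle\mathcal U_E\rangle$ | −45 | 117/2 | −21/2 | −43 | 103/2 | −19/3 |
| $\langle\tilde\Omega\rangle$ | −243/2 | 27 | 0 | −241/2 | 12 | 0 |

The last row gives Eq. (6), since $1+\chi\tilde\Omega=(2+p+3p^2)/r_I$. Adding the rows with the weights $(8,4,1,1,-4,-5)$ from Eq. (A2) gives $\delta\ln(\alpha\beta/\Omega_I^5)=\kappa\,\mathcal C$, with $\mathcal C$ as in Eq. (9). Varying $T^{-5}=(\alpha\beta/\Omega_I^5)\,\Omega_I^4\,\epsilon F(\Omega_I)$ then gives Eq. (8).

Equation (4) provides an independent check. Regard $\sqrt Q\,(1-\kappa W)$ as a function of $\tilde\Omega$. Its second derivative vanishes at the ISCO, and this condition reproduces $\langle\tilde\Omega\rangle$. Its third derivative there must equal $\mathcal U_{uuu}\,\mathcal U_E^2/B^3$, and its variation reproduces $\langle\mathcal U_{uuu}\rangle+2\langle\mathcal U_E\rangle-3\langle B\rangle$. Both checks hold for all $p$ and $b$.

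## Appendix B: The tidal plunge

The marginal plunge has the shifted ISCO values of $E$ and $x$. For these values $\mathcal U-\kappa U$ is a cubic in $u$, and $\mathcal U$ has a triple root at the shifted $u_I$. Hence

$$\mathcal U=(u-u_I)^3\left\{2x^2+\kappa\,U[u_I,u_I,u_I,u]\right\}, \tag{B1}$$

where the square bracket denotes the third divided difference of $U$, a polynomial in $u$. Equation (A1) becomes

$$\frac{dt}{du}=\frac{\mathcal U_E-\chi\,\mathcal U_x}{2Du^2\sqrt{\mathcal U}},\qquad \frac{d\phi}{du}=-\frac{\mathcal U_x}{2Du^2\sqrt{\mathcal U}} . \tag{B2}$$

To first order in $\kappa$, both right-hand sides are rational in $\sqrt{u-u_I}$. The integrals are therefore elementary, as they are for the geodesic plunge [23]. Near the ISCO only half-integer powers occur, so $t\propto-(u-u_I)^{-1/2}$ and $\phi-\Omega_It$ has a finite limit. These are the properties used in Sec. III A.

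Let $\tilde K$ be the Fourier transform of the leading-order kernel in Eq. (2) with respect to its first argument. Along the plunge (B2), define

$$Z_{\ell m}(\omega;\kappa)=\int dt\;\tilde K_{\ell m}\big(\omega,\xi(t);\kappa\big)\,e^{i\omega t-im\phi(t)} . \tag{B3}$$

The lower limit is defined by $\omega\to\omega-i0$. For $\kappa=0$ this is the usual plunge spectrum [17,24].

At fixed $\omega>m\Omega_I$, the inspiral and the transition contain no stationary point. The spectrum is therefore obtained term by term from the plunge expansion.

On the true orbit, $E$ and $L$ differ from their ISCO values by $O(\lambda^4)$, and the self-force is $O(\lambda^5)$. Thus $\tilde h_{\ell m}=\epsilon\,[Z_{\ell m}+O(\lambda^4)]$, with every term smooth in $\kappa$. Taking the ratio to the $\kappa=0$ spectrum gives Eq. (13), with

$$w_{\ell m}=\partial_\kappa\ln Z_{\ell m}\big|_{\kappa=0}.$$
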